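\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[top=25mm, left=33mm, right=33mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\sumflat}{\sideset{}{^\flat}\sum_{\chi\,(\mathrm{mod}\,q)}}
\newcommand{\sumstar}{\sideset{}{^*}\sum_{\chi\,(\mathrm{mod}\,q)}}

\begin{document}

\title{\textbf{A short proof of Sono's theorem on critical zeros of Dirichlet $L$-functions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sono proved that, on average over even primitive characters and conductors, at least 61.07\% of the zeros of Dirichlet $L$-functions at polylogarithmic height are critical, and at least 60.44\% are simple and critical. We give a short proof from the explicit formula and the orthogonality of characters, by inserting a weight into a Hilbert space inequality of Lamzouri. The proof gives $2/3-\varepsilon$ for both proportions. It needs no average over the conductor and no upper bound for the height.
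\end{abstract}

\section{Introduction}
Let $\chi$ be an even primitive character of conductor $q>1$, and let $L(s,\chi)$ be its Dirichlet $L$-function. The entire function $\xi(s,\chi)=(q/\pi)^{s/2}\Gamma(s/2)L(s,\chi)$ satisfies
\begin{equation}
\label{fe}
\xi(s,\chi)=\varepsilon_{\chi}\,\overline{\xi(1-\overline{s},\chi)},\qquad |\varepsilon_{\chi}|=1.
\end{equation}
Its zeros $\rho=\beta+i\gamma$ are the non-trivial zeros of $L(s,\chi)$, and they have $0<\beta<1$. Write $N(T,\chi)$ for the number of them with $T\leq\gamma<2T$, counted with multiplicity. Among these, let $N_{0}(T,\chi)$ count the critical zeros, that is, those with $\beta=1/2$, and let $N_{0}'(T,\chi)$ count the simple critical zeros. For $T\geq 4$ one has the classical estimates
\begin{equation}
\label{count}
N(T,\chi)=\frac{T}{2\pi}\log qT+O(T+\log q),\qquad
\sum_{\rho}\frac{1}{1+\gamma^{2}}\ll\log q
\end{equation}
(see \cite{MV}, Chapters 10 and 14).

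For the Riemann zeta-function, a positive proportion of critical zeros was found by Selberg \cite{Se}. Levinson \cite{Le} obtained one third and Conrey \cite{C} two fifths. Conrey, Iwaniec and Soundararajan \cite{CIS} applied Levinson's method on average over characters and conductors, and showed that 56\% of the zeros are simple and critical. To state Sono's improvement of their result, take a smooth function $W\geq 0$ supported in $[1,2]$ and put
\[
\mathcal{N}(T,Q)=\sum_{q}W\left(\frac{q}{Q}\right)\sumflat N(T,\chi),
\]
where $\flat$ indicates a sum over even primitive characters. Define $\mathcal{N}_{0}(T,Q)$ and $\mathcal{N}_{0}'(T,Q)$ in the same way from $N_{0}$ and $N_{0}'$. (The condition $W\geq 0$ is tacit in \cite{So}, where inequalities are multiplied by $W(q/Q)$ and summed.)

\begin{thm}[Sono \cite{So}]
\label{sono}
Fix $A>2$. If $Q$ is sufficiently large and $(\log Q)^{2}\leq T\leq(\log Q)^{A}$, then
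\[
\mathcal{N}_{0}'(T,Q)\geq 0.6044\;\mathcal{N}(T,Q),\qquad
\mathcal{N}_{0}(T,Q)\geq 0.6107\;\mathcal{N}(T,Q).
\]
\end{thm}

The original proof combines Levinson's method with Feng's mollifier, a twisted mean square formula of Conrey, Iwaniec and Soundararajan, and a numerical computation. We use none of these, and deduce Theorem \ref{sono} from the following statement about a single modulus.

\begin{thm}
\label{main}
For every $\varepsilon>0$ there is a constant $C$ such that
\begin{equation}
\label{maineq}
\sumflat N_{0}'(T,\chi)\geq\left(\frac{2}{3}-\varepsilon\right)\sumflat N(T,\chi)
\end{equation}
whenever $q\geq C$ and $T\geq C\log q$.
\end{thm}

Since $T$ may be arbitrarily large, this also proves unconditionally the bounds for $T\asymp Q^{\eta}$ which are obtained under a hypothesis in Theorem 1.3 of \cite{So}.

The method goes back to Montgomery \cite{M}, who showed by pair correlation that the Riemann Hypothesis makes $2/3$ of the zeros of $\zeta(s)$ simple. Conditional analogues for families of characters, with smoothly weighted zeros, are due to \"Ozl\"uk \cite{O} and to Chandee, Lee, Liu and Radziwi\l\l\ \cite{CLLR}. Aryan \cite{A} and Baluyot, Goldston, Suriajaya and Turnage-Butterbaugh \cite{BGST} gave unconditional forms of Montgomery's formula. In 2026, an argument found by the AI system Claude and verified by Alp\"oge and Furman \cite{AF} showed unconditionally that 67.25\% of the zeros of $\zeta(s)$, or of a fixed Dirichlet $L$-function, are simple and critical. A remark in \cite{AF} states the proportion 81.1\% for an average over characters and moduli. Lamzouri \cite{La} simplified the proof for $\zeta(s)$ by reducing it to a Hilbert space inequality and the formula of \cite{BGST}.

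The closest result to Theorem \ref{main} that we know is that of Hua and Yang \cite{HY1}, \cite{HY2}. Carrying out a suggestion from an early version of \cite{AF}, they obtained 67.25\% for the non-principal characters to a prime modulus, in a range of heights which includes that of Theorem \ref{sono}. The difficulty at such heights is to isolate the zeros with $T\leq\gamma<2T$: their number is a power of $\log q$, while one zero off the line may contribute a power of $q$ to the explicit formula. In \cite{HY2} this is overcome in the matrix setting of \cite{AF}, by means of Gevrey windows, a sampling identity, nuclear norm bounds for remote zeros and estimates for the ends of the sampling grid.

Our simplification is to attach a weight to each zero. Lamzouri's argument survives this, and it requires no bound for the weights of zeros off the line (Section 2). We may therefore use an entire weight which is negligible outside $[T,2T)$, and then one application of the explicit formula leaves only a finite sum over prime powers. Its off-diagonal terms are estimated by absolute values (Section 3). Thus we need neither the sampling matrix and its estimates, nor a pair correlation theorem, a large sieve or a zero density estimate. Apart from (\ref{count}) and the explicit formula, we quote only Stirling's formula and elementary facts about primes, divisors and characters. We have not tried to optimize the constant $2/3$.

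\section{Detecting simple critical zeros}
In this section we prove a weighted form of \cite{La}, Proposition 2.1. The use of Gram--Schmidt and Bessel is Lamzouri's, and the shape of the final inequality is that of the rank--trace inequality of \cite{AF}.

Write the non-trivial zeros of $L(s,\chi)$ as $\rho=1/2+iz$. Then $\Re z=\gamma$, $|\Im z|<1/2$, and $\rho$ is critical exactly when $z$ is real. Let $Z$ be the multiset of those $z$ with $T\leq\Re z<2T$; sums over zeros always respect multiplicity. By (\ref{fe}), $Z$ is invariant under complex conjugation. Let $w$ be a function on $\mathbb{C}$ such that
\begin{equation}
\label{wcond}
w(\overline{z})=\overline{w(z)},\qquad 0\leq w(t)\leq 1\quad(t\in\mathbb{R}),
\end{equation}
and put
\[
S(x)=S(x,\chi)=\sum_{z\in Z}w(z)e^{izx}.
\]
For a parameter $Y>0$ we use the norm
\[
\|F\|^{2}=\frac{2}{Y^{2}}\int_{0}^{Y}(Y-x)|F(x)|^{2}\,dx.
\]
Since $S(-x)=\overline{S(x)}$, we have
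\begin{equation}
\label{double}
\|S\|^{2}=\frac{1}{Y^{2}}\int_{0}^{Y}\!\!\int_{0}^{Y}|S(u-v)|^{2}\,du\,dv.
\end{equation}

List the distinct points $z_{1},z_{2},\ldots$ of $Z$ in the following order. First come the points which lie in the upper half-plane or are real and multiple, say $r$ in number. Next come the $\nu=N_{0}'(T,\chi)$ simple real points, and last the points in the lower half-plane. Each of the first $r$ points accounts for at least two zeros, through its conjugate or its multiplicity. Hence
\begin{equation}
\label{rnu}
2r+\nu\leq N(T,\chi).
\end{equation}

Put $\langle f_{1},f_{2}\rangle=Y^{-1}\int_{0}^{Y}f_{1}\overline{f_{2}}$ and $e_{z}(u)=e^{izu}$, so that $\langle e_{z},e_{\overline{z}}\rangle=1$ for every $z$. The functions $e_{z_{1}},e_{z_{2}},\ldots$ are linearly independent. The Gram--Schmidt process turns them into an orthonormal basis $\psi_{1},\psi_{2},\ldots$ of their span, with $\psi_{j}$ orthogonal to $e_{z_{i}}$ for $i<j$. Define
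\begin{equation}
\label{aj}
a_{j}=\frac{1}{Y^{2}}\int_{0}^{Y}\!\!\int_{0}^{Y}S(u-v)\overline{\psi_{j}(u)}\psi_{j}(v)\,du\,dv
=\sum_{z\in Z}w(z)\langle e_{z},\psi_{j}\rangle\langle\psi_{j},e_{\overline{z}}\rangle.
\end{equation}
Replacing $z$ by $\overline{z}$ shows that $a_{j}$ is real, and Parseval's identity gives
\[
\sum_{j}a_{j}=\sum_{z\in Z}w(z)\langle e_{z},e_{\overline{z}}\rangle=S(0).
\]
Suppose $j>r$. Unless $z$ is simple and real, one of $z,\overline{z}$ is among $z_{1},\ldots,z_{r}$, and then the term of $z$ in (\ref{aj}) vanishes. Therefore
\[
a_{j}=\sum_{r<i\leq r+\nu}w(z_{i})|\langle e_{z_{i}},\psi_{j}\rangle|^{2}\qquad(j>r).
\]
It follows that $a_{j}=0$ for $j>r+\nu$. It also follows that $\sum_{j>r}a_{j}\leq\nu$, because $0\leq w(z)\leq1$ and $\langle e_{z},e_{z}\rangle=1$ for real $z$. Now apply Bessel's inequality in (\ref{double}) to the orthonormal functions $\psi_{j}(u)\overline{\psi_{j}(v)}$. Using $a^{2}\geq4a-4$ and $a^{2}\geq2a-1$, we find
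\begin{align*}
\|S\|^{2}\geq\sum_{j}a_{j}^{2}
&\geq\sum_{j\leq r}(4a_{j}-4)+\sum_{r<j\leq r+\nu}(2a_{j}-1)\\
&=4S(0)-2\sum_{j>r}a_{j}-4r-\nu\;\geq\;4S(0)-2(2r+\nu)-\nu.
\end{align*}
Together with (\ref{rnu}), this proves the following.

\begin{prop}
\label{detect}
For any $Y>0$ and any $w$ satisfying (\ref{wcond}), we have
\[
N_{0}'(T,\chi)\geq4S(0,\chi)-2N(T,\chi)-\|S(\cdot,\chi)\|^{2}.
\]
\end{prop}

\section{The choice of the weight and the mean square}
Fix $0<\theta<1$ and put
\[
\ell=\log qT,\qquad Y=\theta\ell,\qquad M=\frac{T\ell}{2\pi}.
\]
We assume that $q\not\equiv2\pmod 4$, since otherwise there are no primitive characters. We also assume that $q$ and $T/\log q$ are large, and $o(1)$ refers to the limit in which both tend to infinity. In particular $\ell=o(T)$ and $T=o(M)$. All estimates are uniform in $\chi$, and implied constants depend at most on $\theta$.

We smooth the indicator function of an interval by a classical kernel, a high power of $(\sin z)/z$. With $k=\lceil\ell\rceil$ and $D=200k$, put
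\[
K(z)=c\left(\frac{\sin(z/8k)}{z/8k}\right)^{2k},\qquad
w(z)=\int_{T+D}^{2T-D}K(z-t)\,dt,
\]
where $c>0$ is determined by $\int_{\mathbb{R}}K=1$. Note that $D=o(T)$. The function $w$ is entire and satisfies (\ref{wcond}).

\begin{lem}
\label{weight}
If $|\Im z|\leq1/2$ and $\Re z\notin[T,2T)$, then
\begin{equation}
\label{decay}
w(z)\ll(qT)^{-1}(1+|z|)^{-2}.
\end{equation}
Moreover $w(z)=\int g(y)e^{-izy}\,dy$, where $g$ is a $C^{2}$ function supported in $[-1/4,1/4]$, $|g|$ is even, and
\begin{equation}
\label{g}
g(0)=\frac{T-2D}{2\pi},\qquad
|g(y)|\leq\min\left(T,\frac{1}{|y|}\right),\qquad
\int_{\mathbb{R}}|g|^{2}\leq\frac{T}{2\pi}.
\end{equation}
\end{lem}
\begin{proof}
For $-1\leq t\leq1$ we have $K(t)\geq c(1-(8k)^{-2})^{2k}\geq c/2$, so $c\leq1$. If $|\Im z|\leq1/2$ and $|z|\geq D$, the inequalities $|\sin\zeta|\leq e^{|\Im\zeta|}$ and $25^{2}>e^{6}$ give
\[
|K(z)|\leq e^{1/8}\,25^{-2k}(D/|z|)^{2k}\ll(qT)^{-6}T^{2}|z|^{-2}.
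\]
For $z$ as in (\ref{decay}) and $T+D\leq t\leq2T-D$, we have $|z-t|\geq D$ and $1+|z|\ll T|z-t|$. Hence $w(z)\ll(qT)^{-6}T^{5}(1+|z|)^{-2}$, which implies (\ref{decay}).

By Fourier inversion, the required function $g$ is
\[
g(y)=\frac{1}{2\pi}\int_{\mathbb{R}}w(t)e^{ity}\,dt
=\frac{1}{2\pi}\int_{\mathbb{R}}K(t)e^{ity}\,dt\cdot\int_{T+D}^{2T-D}e^{ity}\,dt.
\]
The integral containing $K$ is a constant multiple of the $2k$-fold convolution of the indicator function of $[-\frac{1}{8k},\frac{1}{8k}]$, so it is $C^{2}$ and supported in $[-1/4,1/4]$. It equals $1$ at $y=0$ and has modulus at most $1$ everywhere. The last integral has modulus at most $\min(T,2/|y|)$. Finally, $0\leq w\leq 1$ on $\mathbb{R}$, so $g(-y)=\overline{g(y)}$ and $2\pi\int|g|^{2}=\int w^{2}\leq\int w\leq T$.
\end{proof}

We next recall Weil's explicit formula (\cite{IK}, Section 5.5, or \cite{MV}, Chapter 12). Let $F$ be a compactly supported $C^{2}$ function on $\mathbb{R}$ and $\widehat{F}(z)=\int F(y)e^{-izy}\,dy$. Then
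\begin{equation}
\label{weil}
\sum_{z}\widehat{F}(z)=\frac{1}{2\pi}\int_{\mathbb{R}}\widehat{F}(t)\Omega(t)\,dt
-\sum_{n\geq2}\frac{\Lambda(n)}{\sqrt{n}}\bigl(\chi(n)F(-\log n)+\overline{\chi}(n)F(\log n)\bigr).
\end{equation}
Here $1/2+iz$ runs over all non-trivial zeros of $L(s,\chi)$, $\Lambda$ is von Mangoldt's function, and
\[
\Omega(t)=\log\frac{q}{\pi}+\Re\frac{\Gamma'}{\Gamma}\left(\frac14+\frac{it}{2}\right)
=\ell+\log\frac{|t|+2}{T}+O(1)
\]
by Stirling's formula. Put $X=e^{Y+1/4}$ and
\[
P(x,\chi)=\sum_{2\leq n\leq X}\frac{\Lambda(n)\chi(n)}{\sqrt{n}}\,g(x-\log n).
\]
The next lemma is a smoothed form of Landau's formula for sums of powers $y^{\rho}$.

\begin{lem}
\label{landau}
For $0\leq x\leq Y$ we have
\[
S(x,\chi)=\ell g(x)-P(x,\chi)+E(x,\chi),
\]
where $E(0,\chi)\ll T$ and $\|E(\cdot,\chi)\|^{2}\ll T$.
\end{lem}
\begin{proof}
Take $F(y)=g(x+y)$ in (\ref{weil}), so that $\widehat{F}(z)=w(z)e^{izx}$. At every zero we have $|e^{izx}|\leq(qT)^{1/2}$. By (\ref{decay}) and (\ref{count}), the zeros outside $Z$ contribute $O((qT)^{-1/2}\log q)$, and so the left hand side is $S(x,\chi)+O(1)$.

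By the support of $g$, we have $g(x+\log n)=0$ for $n\geq2$ and $g(x-\log n)=0$ for $n>X$. Hence the sum over $n$ is exactly $P(x,\chi)$. The remaining term is $\ell g(x)+R(x)$, where
\[
R(x)=\frac{1}{2\pi}\int_{\mathbb{R}}w(t)(\Omega(t)-\ell)e^{itx}\,dt.
\]
The integrand is $O(1)$ on $[T,2T]$, and $O((1+|t|)^{-3/2})$ elsewhere by (\ref{decay}). Thus $R(0)\ll T$, and $\int_{\mathbb{R}}|R|^{2}\ll T$ by Plancherel's theorem. Since $E=R+O(1)$, the lemma follows.
\end{proof}

The average over characters is used only in the following lemma. Let $\varphi^{\flat}(q)$ be the number of even primitive characters modulo $q$, and $\tau(q)$ the number of divisors of $q$.

\begin{lem}
\label{primes}
We have
\[
\frac{1}{\varphi^{\flat}(q)}\sumflat\|P(\cdot,\chi)\|^{2}\leq\frac{\theta}{3}M+O(T).
\]
\end{lem}
\begin{proof}
Expanding the square, we have
\[
\|P(\cdot,\chi)\|^{2}=\sum_{m,n\leq X}\frac{\Lambda(m)\Lambda(n)}{\sqrt{mn}}\chi(m)\overline{\chi}(n)J(m,n),
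\]
where
\[
J(m,n)=\frac{2}{Y^{2}}\int_{0}^{Y}(Y-x)\,g(x-\log m)\overline{g(x-\log n)}\,dx.
\]
If $g(x-\log n)\neq0$, then $Y-x\leq\log(X/n)$. Hence by (\ref{g}), for each $\chi$ the terms with $m=n$ contribute at most
\[
\frac{T}{\pi Y^{2}}\sum_{n\leq X}\frac{\Lambda(n)^{2}}{n}\log\frac{X}{n}
=\frac{T}{\pi Y^{2}}\left(\frac{Y^{3}}{6}+O(Y^{2})\right)=\frac{\theta}{3}M+O(T).
\]
Here we used partial summation and Mertens' estimate $\sum_{p\leq y}(\log p)/p=\log y+O(1)$.

Now let $m\neq n$ and $\delta=|\log(m/n)|$. Then $J(m,n)=0$ unless $\delta\leq1/2$, and in that case $\delta\gg|m-n|/\sqrt{mn}$. For every $x$, one of $|x-\log m|$, $|x-\log n|$ is at least $\delta/2$, and the corresponding value of $|g|$ is at most $2/\delta$ by (\ref{g}). Since (\ref{g}) also gives $\int|g|\ll\log T\ll Y$, we obtain
\begin{equation}
\label{J}
J(m,n)\ll\frac{\sqrt{mn}}{|m-n|}.
\end{equation}

For $(mn,q)=1$, the orthogonality relation for all primitive characters reads
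\[
\sumstar\chi(m)\overline{\chi}(\pm n)=\sum_{d\mid(q,\,m\mp n)}\varphi(d)\mu(q/d),
\]
and the right hand side has modulus at most $(q,m\mp n)$. Selecting the even characters by the factor $(1+\chi(-1))/2$, we get
\begin{equation}
\label{orth}
\Bigl|\ \sumflat\chi(m)\overline{\chi}(n)\Bigr|\leq(q,m-n)+(q,m+n),
\end{equation}
which holds trivially if $(mn,q)>1$. The same relation with $m=n=1$ shows that $\varphi^{\flat}(q)=\varphi^{*}(q)/2+O(1)$, where
\[
\varphi^{*}(q)=q\prod_{p\|q}\left(1-\frac{2}{p}\right)\prod_{p^{2}\mid q}\left(1-\frac{1}{p}\right)^{2}.
\]
As $q\not\equiv2\pmod4$, each factor is at least $1/4$, and so $\varphi^{\flat}(q)\gg q/\tau(q)^{2}$.

Put $a=|m-n|$ and $b=m+n$. By (\ref{J}), (\ref{orth}) and the bound $\sum_{a\leq y}(q,a)\leq\sum_{d\mid q}d\lfloor y/d\rfloor\leq\tau(q)y$, the terms with $m\neq n$ contribute to the average
\[
\ll\frac{\ell^{2}\tau(q)^{2}}{q}\sum_{a\leq X}\sum_{b\leq2X}\frac{(q,a)+(q,b)}{a}
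\ll\frac{\ell^{3}\tau(q)^{3}X}{q}
\ll T\,\frac{\ell^{3}\tau(q)^{3}}{(qT)^{1-\theta}}.
\]
This is $O(T)$, because $\theta<1$ and $\tau(q)=q^{o(1)}$.
\end{proof}

Since $\log2>1/2$, the function $P(x,\chi)$ vanishes on $[-1/4,1/4]$. Hence $P(0,\chi)=0$ and $\|\ell g-P\|^{2}=\ell^{2}\|g\|^{2}+\|P\|^{2}$. By Lemma \ref{weight},
\[
\ell g(0)=(1+o(1))M,\qquad
\ell^{2}\|g\|^{2}\leq\frac{2\ell^{2}}{Y}\int_{0}^{\infty}|g|^{2}\leq\frac{\ell^{2}}{Y}\cdot\frac{T}{2\pi}=\frac{M}{\theta}.
\]
We insert these estimates and Lemma \ref{primes} into Lemma \ref{landau}. As $E(0,\chi)$ and $\|E\|^{2}$ are $o(M)$, Minkowski's inequality yields the following.

\begin{prop}
\label{mean}
We have $S(0,\chi)=(1+o(1))M$ and
\[
\frac{1}{\varphi^{\flat}(q)}\sumflat\|S(\cdot,\chi)\|^{2}\leq\left(\frac{1}{\theta}+\frac{\theta}{3}+o(1)\right)M.
\]
\end{prop}

\section{Deduction of the theorems}
If $q\equiv2\pmod4$, both sides of (\ref{maineq}) vanish. Otherwise we sum Proposition \ref{detect} over $\chi$ and apply Proposition \ref{mean}. Since $N(T,\chi)=(1+o(1))M$ by (\ref{count}), the result is
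\[
\sumflat N_{0}'(T,\chi)\geq\left(2-\frac{1}{\theta}-\frac{\theta}{3}-o(1)\right)\sumflat N(T,\chi).
\]
Given $\varepsilon>0$, fix $\theta<1$ with $2-1/\theta-\theta/3\geq2/3-\varepsilon/2$. Then choose $C$ so large that the term $o(1)$ has modulus at most $\varepsilon/2$ whenever $q\geq C$ and $T/\log q\geq C$. This proves Theorem \ref{main}.

Finally, take $\varepsilon=1/150$, and let $Q$ be so large that $Q\geq C$ and $(\log Q)^{2}\geq C\log2Q$. If $T\geq(\log Q)^{2}$, then (\ref{maineq}) holds for every $q\in[Q,2Q]$. Summing it with the weights $W(q/Q)$ gives
\[
\mathcal{N}_{0}(T,Q)\geq\mathcal{N}_{0}'(T,Q)\geq0.66\;\mathcal{N}(T,Q),
\]
which contains both inequalities of Theorem \ref{sono}. \qed

\end{document}
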